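\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}

\begin{document}

\title{Finite crystallization in the cubic lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize an energy with short-range two- and three-body interactions over all configurations of $n$ points in $\Rz^3$. For stiff potentials favoring unit bonds and right or straight bond angles, and for every large $n$, the ground states are shown to be exactly the isometric copies of the edge-isoperimetric subsets of $\Zz^3$. If a torsion term is added, this holds for every $n$. Finite crystallization, known in the plane, is thus extended to three dimensions, and the $N^{3/4}$ law around the cubic Wulff shape holds with no lattice assumed. The proof starts from a sharp isoperimetric inequality for networks with moving orthonormal frames.
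\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the {\it Crystallization Problem} for finitely many atoms in space. A {\it configuration} is a finite set $X\subset\Rz^3$, whose elements are called {\it atoms}. We fix a cutoff radius $r_0$ with
\begin{equation}\label{cutoff}
1.259\ldots=\sqrt{3-\sqrt2}<r_0<\sqrt2
\end{equation}
and let $N(x):=\{y\in X: 0<|y-x|<r_0\}$ be the set of {\it neighbors} of $x\in X$. The energy of $X$ is
\begin{equation}\label{energy}
E(X):=\sum_{\{x,y\}\subset X}v_2(|x-y|)+\sum_{x\in X}\ \sum_{\{y,z\}\subset N(x)}v_3(\angle yxz),
\end{equation}
where $\{x,y\}$ and $\{y,z\}$ are pairs of distinct atoms. The potentials $v_2:(0,\infty)\to[-1,\infty]$ and $v_3:[0,\pi]\to[0,\infty]$ are required to satisfy, for some {\it stiffness} $K>0$,
\begin{gather}
v_2(1)=-1,\quad v_2=0\ \text{ on }[r_0,\infty),\quad
v_2(r)\ge\begin{cases}-1+K(1-r)&\text{if }r\le1,\\ \min\{-1+K(r-1),0\}&\text{if }r\ge1,\end{cases}\label{v2}\\
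v_3(\pi/2)=v_3(\pi)=0,\qquad v_3(\theta)\ge K\dist(\theta,\{\pi/2,\pi\}).\label{v3}
\end{gather}
The sticky potential of \cite{HR} and narrow piecewise linear wells as in \cite{Radin} are examples of \eqref{v2}. A {\it ground state} is a minimizer of $E$ among all configurations of the same cardinality.

If $Y\subset\Zz^3$ and $\Theta(Y)$ is the set of lattice edges with exactly one endpoint in $Y$, then $E(Y)=\frac12\#\Theta(Y)-3\#Y$. Minimizing $E$ over the $n$-point subsets of $\Zz^3$ is therefore the {\it Edge-Isoperimetric Problem} EIP$_n$, whose value we write as
\[
s_n:=\tfrac12\min\{\#\Theta(Y): Y\subset\Zz^3,\ \#Y=n\}.
\]
Our main result is that every configuration off the lattice does strictly worse.

\begin{theorem}[Crystallization]\label{main1}
There exist $K_0$ and $n_0$, depending only on $r_0$, with the following property. If \eqref{v2} and \eqref{v3} hold with $K\ge K_0$, then every configuration $X\subset\Rz^3$ with $n\ge n_0$ atoms satisfies
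\[
E(X)\ge s_n-3n,
\]
with equality if and only if $X$ is an isometric copy of an {\rm EIP}$_n$ minimizer.
\end{theorem}

The conclusion passes at once to any energy which is at least $E$ and agrees with $E$ on copies of subsets of $\Zz^3$. One such energy is obtained by adding the torsion term of molecular mechanics,
\[
E_{\rm tor}(X):=E(X)+\sum v_4(\psi_{axyb}).
\]
The sum runs over the chains $a,x,y,b$ of consecutive neighbors whose angles at $x$ and $y$ lie in $(\pi/4,3\pi/4)$, and $\psi_{axyb}\in[0,\pi]$ is the dihedral angle. We assume
\begin{equation}\label{v4}
v_4(0)=v_4(\pi/2)=v_4(\pi)=0,\qquad v_4(\psi)\ge K\dist(\psi,\{0,\pi/2,\pi\}).
\end{equation}
For this energy the restriction on $n$ can be dropped.

\begin{theorem}[Crystallization for every $n$]\label{main2}
There exists $K_1$, depending only on $r_0$, such that if \eqref{v2}, \eqref{v3}, and \eqref{v4} hold with $K\ge K_1$, then for every $n\ge1$ the ground states of $E_{\rm tor}$ with $n$ atoms are exactly the isometric copies of the {\rm EIP}$_n$ minimizers.
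\end{theorem}

Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{sec:large} and \ref{sec:small}. Mainini, Piovano, Schmidt, and Stefanelli \cite[Theorems 1.1 and 1.2]{MPSS} showed that, up to translation, EIP$_n$ minimizers differ from the Wulff shape $W_n:=[0,\lfloor n^{1/3}\rfloor]^3\cap\Zz^3$ by ${\rm O}(n^{3/4})$ points, and that this order is attained for infinitely many $n$. Their result now applies to unconstrained ground states.

\begin{corollary}[$N^{3/4}$ law for ground states]
In the setting of either theorem, every ground state $X$ with $n$ atoms satisfies, after an isometry, $X\subset\Zz^3$ and $\#(X\triangle W_n)\le Cn^{3/4}$ with a universal constant $C$. The exponent $3/4$ cannot be improved.
\end{corollary}

In the plane, finite crystallization is known for the triangular \cite{Harborth,HR,Radin,DF}, the hexagonal \cite{MSt}, and the square lattice \cite{MPS,FK}. The energy \eqref{energy} has the same form as in \cite{MPS,FK}. The closest earlier work is that of Friedrich and Kreutz \cite{FK}, who name the three-dimensional problem as a motivation and from whom we take the notion of stratum. In space, Flatley and Theil \cite{FT} proved crystallization in the thermodynamic limit, Wulff shapes have been studied on prescribed lattices \cite{MPSS,MS,CKL}, polycrystals have been derived from rigid interactions at the scale of the surface energy \cite{KZ}, and chain-like ground states were characterized in \cite{LS}. We refer to \cite{BL} for a survey. To our knowledge, Theorems \ref{main1} and \ref{main2} are the first results showing that the exact ground states of large finite systems in $\Rz^3$ are pieces of a three-dimensional lattice.

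Two difficulties are specific to space. First, \eqref{energy} does not penalize twisting about a bond, so that even a connected configuration with perfect lengths and angles need not lie in a lattice. We deal with this by an isoperimetric inequality in which every atom carries its own frame (Lemma \ref{gauss}). Its proof belongs to the family of transport and subdifferential arguments in \cite{Barthe,FMP,Hamamuki,GP}. The point is to transport to the Gaussian measure, which is a product measure in all orthonormal frames at once. Second, a dislocation cannot be removed by cutting bonds, since this costs the area that it spans. We instead round the configuration to a lattice set and show that only errors at the surface matter. They are controlled by a trace inequality on a large subconfiguration, in the spirit of \cite{FMP}.

As in the planar results of \cite{Radin,MPS}, the potentials have corners at their wells. Compared with \cite{MPS,FK}, we also need the well of $v_2$ to be narrow, and we use the lower bound in \eqref{cutoff}. Smooth wells, and the case $n<n_0$ without torsion, are not covered. We do not compute $K_0$, $K_1$, or $n_0$.

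\section{Mathematical Setting}\label{sec:setting}

This section fixes the notation and collects some facts on bond graphs and lattice sets. The letters $c$ and $C$ stand for positive constants that depend only on $r_0$ and may change from line to line. Any further dependence is shown by a subscript.

\begin{definition}
Let $\eps\ge0$ be small. A configuration $X$ is {\it $\eps$-regular}, or just {\it regular}, if distinct atoms are at distance at least $1-\eps$ and all angles in \eqref{energy} are within $\eps$ of $\pi/2$ or $\pi$. A {\it bond} is a pair of atoms at distance at most $1+\eps$, and $b(X)$ is the number of bonds. The {\it strain} $\sigma(x)$ of an atom $x$ is the sum of $\big||x-y|-1\big|$ over its bonds $xy$ and of $\dist(\angle yxz,\{\pi/2,\pi\})$ over its pairs of bonds $xy$, $xz$. We set
\[
\sigma(X):=\sum_{x\in X}\sigma(x),\qquad L(X):=3\#X-b(X),
\]
and, if $\eps>0$, $F(X):=L(X)+\sigma(X)/(2\eps)$.
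\end{definition}

Subsets of regular configurations are regular. If $\cut(A)$ is the number of bonds between $A\subset X$ and $X\setminus A$, then
\begin{equation}\label{split}
F(X)\ge F(A)+F(X\setminus A)-\cut(A).
\end{equation}
The reduction to regular configurations is standard, compare \cite[Lemma 2.2]{Theil} and \cite[Lemma 3.2]{FK}.

\begin{lemma}\label{reduction}
There is $C_0\ge1$ such that the following holds for large $K$ and $\eps:=C_0/K$. If $X$ is regular, then $E(X)+3\#X\ge F(X)$. If it is not, then some regular configuration of the same cardinality has strictly smaller energy.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{v2}, \eqref{v3}, and $K\ge1/\eps$. For the second, let $X'\subset X$ minimize $E(X')+\#(X\setminus X')$, and let $k$ be the largest number of atoms of $X'$ in a ball of diameter $1/2$. Removing these atoms shows that $(K/2-1)\binom k2-Ck^2\le k$, so $k\le1$ for large $K$. Thus each atom of $X'$ has at most $C$ neighbors, and removing a single atom shows that every term of $E(X')$ is at most $C$. Hence $X'$ is regular for a suitable $C_0$. If $X'\ne X$, then $E(X')<E(X)$, and we restore the cardinality by adding isolated atoms.
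\end{proof}

Let $X$ be regular. A {\it frame} is a set $\Phi=\{\pm a_1,\pm a_2,\pm a_3\}$ with $a_1,a_2,a_3$ orthonormal, and its elements are called {\it directions}. We use the Hausdorff distance between frames. By taking a cross product we see that
\begin{equation}\label{two}
\dist(\Phi,\Phi')\le C\max\{\dist(a,\Phi'),\dist(b,\Phi')\}\quad\text{if } a,b\in\Phi,\ a\perp b.
\end{equation}
Every atom $x$ has at most six neighbors. By the Gram--Schmidt process we can choose a frame $\Phi_x$ such that the bond vectors $y-x$ lie within $C\sigma(x)\le C\eps$ of distinct directions of $\Phi_x$. The remaining directions at $x$ are {\it free}, and $d(x)$ is their number. For $A\subset X$ we put $D(A):=\sum_{x\in A}d(x)$, so that $D(X)=2L(X)$. The {\it sides} of a bond $xy$ at $x$ are the four directions of $\Phi_x$ perpendicular to the one used by the bond.

An {\it axis} is a pair of opposite directions at an atom. Each bond joins two axes, and this splits the axes into paths and cycles, called {\it strata}. A path may consist of a single axis. The number of strata that are paths is $L(X)$, and a stratum turns by at most $C\sigma(x)$ at an atom $x$.

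A {\it cube} is a set of eight atoms joined by twelve bonds as in the graph of a cube. A bond is {\it thick} if it is an edge of a cube and {\it thin} otherwise, and $T(X)$ is the number of thin bonds. An atom is {\it deep} if no atom within three bonds of it has a free direction.

\begin{lemma}\label{local}
Let $X$ be regular and $\eps$ small.
\begin{itemize}
\item[(i)] Let $a,x,y,b$ be a path of bonds with nearly right angles at $x$ and $y$. If the angle between $a-x$ and $b-y$ is at most $\pi/4+{\rm O}(\eps)$, then $|(a-x)-(b-y)|\le C\sqrt\eps$.
\item[(ii)] The frames at the ends of a thick bond differ by at most $C\eps$, and the sum of these distances over all thick bonds is at most $C\sigma(X)$.
\item[(iii)] All bonds of a deep atom are thick.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Call the angle $\psi$. By \eqref{cutoff}, $|a-b|^2=3-2\cos\psi+{\rm O}(\eps)<r_0^2$, so $b$ is a neighbor of $a$. Moreover, $(b-a)\cdot(x-a)=1-\cos\psi+{\rm O}(\eps)$. Hence $\angle xab$ is not close to $\pi$. It is then within $\eps$ of $\pi/2$, which gives $1-\cos\psi={\rm O}(\eps)$.

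(ii) A cycle of four bonds $x_1x_2x_3x_4$ has no nearly straight angle, as two of its atoms would nearly coincide. Its diagonals thus have length $\sqrt2+{\rm O}(\eps)$, and Euler's quadrilateral identity gives $|x_1-x_2+x_3-x_4|^2={\rm O}(\eps)$.

Let $x$ be a vertex of a cube and let $\bar\sigma$ be the total strain of its eight atoms. Write the vertices adjacent to $x$ as $x+a_i$ and the next three as $x+a_i+a_j+w_{ij}$. We just saw that $w:=\max|w_{ij}|\le C\sqrt\eps$. We have $a_i\cdot a_j=\delta_{ij}+{\rm O}(\bar\sigma)$, and for $\{i,j,k\}=\{1,2,3\}$ the angles at $x+a_i$ give
\[
w_{ij}\cdot a_i={\rm O}(\bar\sigma),\qquad w_{ij}\cdot a_k+w_{ik}\cdot a_j={\rm O}(\bar\sigma+w^2).
\]
The second relation bounds the pairwise sums of the three numbers $w_{ij}\cdot a_k$, and hence the numbers themselves. So $w\le C(\bar\sigma+w^2)$, that is, $w\le C\bar\sigma$. Therefore $\dist(\Phi_x,\Phi_{x+a_i})\le C\bar\sigma$. Each atom lies in at most $C$ cubes, and (ii) follows.

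(iii) By (i) and \eqref{two}, two bonded atoms without free directions have frames within $C\sqrt\eps$ of each other. Starting from a deep atom, take up to three perpendicular steps in different orders. The atoms reached are within $C\sqrt\eps$ of each other, so they coincide. This produces the required cubes.
\end{proof}

We turn to finite sets $Y\subset\Zz^3$, for which we always use the coordinate frame. Here $L(Y)=\frac12\#\Theta(Y)$, and the number $P(Y)$ of axis-parallel lattice lines meeting $Y$ is at most $L(Y)$. An $m$-point subset of $\Zz^2$ meets at least $\lceil2\sqrt m\rceil$ rows and columns. The {\it daisies} of \cite{MPS,MPSS} form an increasing sequence of $m$-point subsets of $\Zz^2$ with planar edge perimeter $2\lceil2\sqrt m\rceil$. Stacking daisies in decreasing order, as in \cite[Section 2]{MPSS}, gives
\begin{equation}\label{stack}
s_{n_1+\dots+n_k}\le\max_jn_j+\sum_j\lceil2\sqrt{n_j}\rceil
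\end{equation}
for all positive integers $n_j$. If these are the sizes of the horizontal layers of $Y$, the right-hand side is at most $P(Y)$. Hence $P(Y)\ge s_{\#Y}$, the sequence $s_n$ is nondecreasing, and equality holds in \eqref{stack} for the layers of a minimizer.

\begin{lemma}\label{lattice}
We have $3n^{2/3}\le s_n\le3n^{2/3}+Cn^{1/3}$ and, for large $n$,
\begin{equation}\label{increments}
s_n-s_{n-m}\le\begin{cases}
\lceil2\sqrt m\rceil&\text{if }m\le cn^{2/3},\\
2m^{2/3}&\text{if }m\le n/2,\\
C(\sqrt m+mn^{-1/3})&\text{if }m\le n.
\end{cases}
\end{equation}
Moreover, every finite $Y\subset\Zz^3$ satisfies
\begin{equation}\label{thinlattice}
T(Y)\le C\big(L(Y)-s_{\#Y}+1\big).
\end{equation}
\end{lemma}

\begin{proof}
Layers of size $\lceil n^{1/3}\rceil^2$ in \eqref{stack} give the upper bound on $s_n$. If the largest layer of a minimizer has $\mu$ points, then $s_n\ge\mu+2n/\sqrt\mu\ge3n^{2/3}$, and also $\mu\ge cn^{2/3}$.

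For $m\le n/2$, take a minimizer with $n-m$ points and append in \eqref{stack} layers no larger than its largest one. This gives the first and third bounds in \eqref{increments}, and the third is trivial for $m>n/2$. For $m\le cn^{2/3}$ the second follows from $\lceil2\sqrt m\rceil\le2m^{2/3}$. For $cn^{2/3}<m\le n/2$ it follows from
\[
s_n-s_{n-m}\le3n^{2/3}-3(n-m)^{2/3}+Cn^{1/3}\le3(2^{2/3}-1)m^{2/3}+C\sqrt m.
\]

To prove \eqref{thinlattice}, we may assume that $n:=\#Y$ is large and that each coordinate plane contains a largest layer among those parallel to it. Let $\Delta:=L(Y)-s_n$. By \eqref{stack}, at most $\Delta$ of the strata perpendicular to a given coordinate plane miss that plane. Next, suppose that exactly $m$ points form a stratum on their own. The other points meet at most $L(Y)-m$ lattice lines, so $m\le\Delta+s_n-s_{n-m}$, and \eqref{increments} gives $m\le C(\Delta+1)$. Call these $m$ points, and the ends of the above $3\Delta$ or fewer strata, exceptional.

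Let $xy$ be a bond with $|y|>|x|$ and with no exceptional point within five bonds of $y$. In at most two steps from $y$, each leaving a coordinate plane, we reach a point $z\in Y$ with nonzero coordinates. From $z$ we can step once towards each coordinate plane, in any order, without leaving $Y$. This yields a cube containing $xy$, and \eqref{thinlattice} follows.
\end{proof}

\section{Large systems: Proof of Theorem \ref{main1}}\label{sec:large}

The proof needs two preliminary results. The first is an isoperimetric inequality in which the frames are unrelated and distances play no role.

Let $Y\subset\Rz^3$ be a finite set with a frame $\Phi_x$ at each point. A {\it linking} of $Y$ is a family of disjoint pairs $\{(x,a),(y,b)\}$, called {\it links}, with $a\in\Phi_x$ and $b\in\Phi_y$. The {\it bending} of a link is $|a-e|+|b+e|$, where $e=(y-x)/|y-x|$. If $x=y$ we define it to be $2$. Directions that belong to no link are called free. We write $\gamma_\rho$ for the standard Gaussian measure of the closed ball $B_\rho\subset\Rz^3$ of radius $\rho$ about the origin.

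\begin{lemma}\label{gauss}
If a linking of a set $Y$ with $m$ points has $2\ell$ free directions and total bending $\beta$, then for every $\rho\ge1$
\[
3\gamma_\rho^{1/3}m^{2/3}\le\ell+\rho\beta.
\]
\end{lemma}

\begin{proof}
Let $m\ge1$ and let $\gamma$ be the standard Gaussian measure. The function
\[
\Rz^Y\ni\psi\mapsto\int_{B_\rho}\max_{x\in Y}(p\cdot x-\psi_x)\,d\gamma(p)+\frac{\gamma_\rho}m\sum_{x\in Y}\psi_x
\]
is differentiable, invariant under adding constants, and coercive on $\{\min\psi=0\}$. At a minimizer, each of the cells
\[
\Omega_x:=\{p\in B_\rho: p\cdot x-\psi_x\ge p\cdot y-\psi_y\ \text{ for all }y\in Y\}
\]
has measure $\gamma_\rho/m$ (this construction is from \cite{AHA}). Put $h_x(a):=\max_{p\in\Omega_x}p\cdot a$ and $g(t):=(2\pi)^{-1/2}\int_0^te^{-r^2/2}\,dr$. The cell $\Omega_x$ lies in the box $\{p: p\cdot a\le h_x(a)\text{ for }a\in\Phi_x\}$, and $\gamma$ is a product measure in the frame $\Phi_x=\{\pm a_1,\pm a_2,\pm a_3\}$. By the arithmetic-geometric mean inequality,
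\begin{equation}\label{amgm}
3\Big(\frac{\gamma_\rho}m\Big)^{1/3}\le3\prod_{i=1}^3\big(g(h_x(a_i))+g(h_x(-a_i))\big)^{1/3}\le\sum_{a\in\Phi_x}g(h_x(a)).
\end{equation}
We sum \eqref{amgm} over $x$. A free direction contributes at most $1/2$. Consider a link $\{(x,a),(y,b)\}$ with $x\ne y$. For $p\in\Omega_x$ and $q\in\Omega_y$ we have $(p-q)\cdot e\le0$, so
\[
p\cdot a+q\cdot b\le p\cdot(a-e)+q\cdot(b+e)\le\rho\,(|a-e|+|b+e|).
\]
Since $g$ is odd, increasing, and $1$-Lipschitz, the link contributes at most $\rho$ times its bending. This is trivially true if $x=y$.
\end{proof}

The bonds of a regular configuration $X$ define a linking with $\ell=L(X)$ and $\beta\le C\sigma(X)$. Hence, uniformly in $X$,
\begin{equation}\label{almost}
F(X)\ge(3-{\rm o}(1))(\#X)^{2/3}\qquad\text{as }\eps\to0.
\end{equation}

\begin{remark}
With $\beta=0$ and $\rho\to\infty$, Lemma \ref{gauss} shows that $\ell$ lines in $\Rz^3$ determine at most $(\ell/3)^{3/2}$ points at which three of them meet orthogonally. Cubic grids attain this bound. For joints that need not be orthogonal, the sharp constant is larger \cite{YZ}.
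\end{remark}

The second result excludes polycrystals.

\begin{lemma}\label{grain}
Let $\delta>0$. If $\eps$ is small enough and $n$ is large enough, then for every regular $X$ with $n$ atoms and $F(X)\le s_n$ there is a frame $\Phi^*$ such that $\dist(\Phi_x,\Phi^*)\le\delta$ for all but at most $\delta n$ atoms $x$.
\end{lemma}

\begin{proof}
It suffices to argue along a sequence with $\eps\to0$ and $n\to\infty$. Then $L(X)\le(3+{\rm o}(1))n^{2/3}$, $\sigma(X)={\rm o}(n^{2/3})$, and at most $Cn^{2/3}$ atoms are not deep.

A linking of $X$ induces one on any $Y\subset X$, as follows. Start from a direction at an atom of $Y$ and follow its link. On arriving at an atom outside $Y$, go on with the opposite direction. If this leads back to $Y$, link the first and the last direction. Otherwise it ends at a free direction of $X$. The number of free directions therefore does not increase.

We call {\it bridges} the links that the bonds induce on the set of deep atoms. Their total bending is at most $C\sigma(X)$. We claim that
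\begin{equation}\label{bridges}
\sum_{\text{bridges }xy}\dist(\Phi_x,\Phi_y)={\rm o}(n^{2/3}).
\end{equation}
Fix $R\ge2$, and call a bridge a {\it kink} if it consists of at most $R$ bonds and $\dist(\Phi_x,\Phi_y)>1/R$. Bridges made of one bond contribute at most $C\sigma(X)$ to \eqref{bridges}, by Lemma \ref{local}. The other bridges pass through atoms that are not deep, and each such atom is passed at most three times. So those which are not kinks contribute at most $Cn^{2/3}/R$. Since $R$ is arbitrary, it is enough to show that there are ${\rm o}(n^{2/3})$ kinks.

Consider a kink with $k$ bonds that leaves $x$ in direction $e$ and ends at $y$. Let $u\in\Phi_x$ be perpendicular to $e$. The atom bonded to $x$ in direction $u$ has a frame within $C\eps$ of $\Phi_x$. Suppose that its stratum went on for $k$ bonds in direction $e$. It would reach an atom within $C_R\eps$ of $y+u$. This atom is a neighbor of $y$, hence one of the six atoms bonded to $y$. Then \eqref{two} would give $\dist(\Phi_x,\Phi_y)\le C_R\eps$, which is false for small $\eps$. So at distance at most $CR$ from $x$ there is a free direction within $C_R\eps$ of $e$. By symmetry, there is also one within $C_R\eps$ of $-e$.

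Each free direction arises from at most $C_R$ kinks. We can thus select $q$ disjoint pairs of this kind, where the number of kinks is at most $C_Rq$. Add these pairs to the bonds as new links, called {\it splices}. This leaves $2(L(X)-q)$ free directions. Fix $\rho\ge1$ and a large $R'$, and pass to the induced linking on the set $Y$ of atoms at distance more than $R'$ from all atoms of splices. Note that $\#Y=n-{\rm o}(n)$.

Suppose that an induced link starts in direction $a$ and consists of $k$ bonds and $j$ splices. All its bond vectors are within $\omega:=C\sum_z\sigma(z)+jC_R\eps$ of $a$, where $z$ runs over the atoms that it visits, and its last direction is within $\omega$ of $-a$. Its endpoints thus differ by $ka+{\rm O}(k\omega+jR)$. Also, $k\ge R'/2$ if $j\ge1$. Hence its bending is at most $C(\omega+jR/R')$, and Lemma \ref{gauss} gives
\[
3\gamma_\rho^{1/3}(\#Y)^{2/3}\le L(X)-q+C\rho\,\big(\sigma(X)+qC_R\eps+qR/R'\big).
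\]
If $R'$ is large in terms of $\rho$ and $R$, we get $q\le6(1-\gamma_\rho^{1/3}+{\rm o}(1))n^{2/3}$. Letting $\rho\to\infty$ proves \eqref{bridges}.

Now take a finite ordered $\delta/2$-net in the space of frames and a uniformly random $r\in[\delta/2,\delta]$. Assign each deep atom to the first point of the net within distance $r$ of its frame. Two atoms $x,y$ fall into different classes with probability at most $C_\delta\dist(\Phi_x,\Phi_y)$. By \eqref{bridges}, for some $r$ only ${\rm o}(n^{2/3})$ bridges join different classes. Delete them, apply Lemma \ref{gauss} to each class, and let $\rho\to\infty$. The sizes $m_j$ of the classes then satisfy $\sum_jm_j^{2/3}\le(1+{\rm o}(1))n^{2/3}$. Since
\[
n-{\rm o}(n)=\sum_jm_j\le\max_jm_j^{1/3}\sum_jm_j^{2/3},
\]
one class has $n-{\rm o}(n)$ atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $X$ be a regular configuration with $n$ atoms and
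\begin{equation}\label{low}
F(X)\le s_n.
\end{equation}
By Lemma \ref{reduction}, it suffices to show that $X$ is an isometric copy of a subset of $\Zz^3$ whenever $\eps$ is small and $n$ is large.

We choose the parameters in the following order: a large constant $Q$, a small $\eta>0$, then $\eta_0:=\eta\,Q^{-1/\eta}$, then $\delta$ much smaller than $\eta_0$, and finally the bounds on $\eps$ and $n$. The constants $c$ and $C$ do not depend on these parameters. The proof has six steps.

\subsection*{Step 1.} We first reduce to the case in which the bond graph satisfies Sobolev and trace inequalities. Let $X'\subset X$ minimize
\[
F(X')-s_{\#X'}+\delta\,\big(\#(X\setminus X')\big)^{2/3}.
\]
The minimum is nonpositive, so $X'$ satisfies \eqref{low} with its own cardinality. By \eqref{almost} and Lemma \ref{lattice} we have $F(X')-s_{\#X'}\ge-\frac\delta2n^{2/3}$, whence $\#X'\ge n/2$. If $X'$ is a copy of a lattice set, then $F(X')\ge s_{\#X'}$, which forces $X'=X$. We may therefore replace $X$ by $X'$. By minimality, we can then assume in addition to \eqref{low} that
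\begin{equation}\label{removal}
F(X)-F(X\setminus A)\le s_n-s_{n-\#A}+\delta(\#A)^{2/3}\quad\text{for all }A\subset X.
\end{equation}
If $\#A\le n/2$, then \eqref{split}, \eqref{increments}, \eqref{almost}, and \eqref{removal} give
\[
\cut(A)\ge F(A)-(2+\delta)(\#A)^{2/3}\ge F(A)/4.
\]
As $2F(A)\ge D(A)$, we obtain
\begin{equation}\label{expansion}
(\#A)^{2/3}+D(A)\le C\cut(A)\qquad\text{if }\#A\le n/2.
\end{equation}
For $f:X\to\Rz$, let $\nabla f$ be the family of its differences along bonds and let $\bar f$ be a median. Integrating \eqref{expansion} over the level sets of $(f-\bar f)_\pm$ yields
\begin{equation}\label{trace}
\|f-\bar f\|_{3/2}+\sum_{x\in X}d(x)|f(x)-\bar f|\le C\|\nabla f\|_1,
\end{equation}
where all norms refer to counting measure. Applying this to $(f-\bar f)_\pm^2$ and using H\"older's inequality, we also get
\begin{equation}\label{sobolev}
\|f-\bar f\|_3\le C\|\nabla f\|_{3/2}.
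\end{equation}

From now on we write $\sigma=\sigma(X)$ and $T=T(X)$. All errors will be measured by
\[
\kappa:=1+\sigma/\eta_0+\eta T.
\]

\subsection*{Step 2.} Next we fix the orientation of the crystal. Let $\Phi^*$ be given by Lemma \ref{grain}. Let $\omega_1,\omega_2,\omega_3$ be $C$-Lipschitz functions on the space of frames, with $|\omega_i|\le C\eta$ and $\omega_i(\Phi^*)=0$, that form bi-Lipschitz coordinates on the $2\eta$-ball about $\Phi^*$. (Extend and truncate the components of the rotation vector.) Let also $\omega_0:=\min\{(\dist(\cdot,\Phi^*)-\eta)_+,\eta\}$.

By Lemma \ref{local}(ii), the functions $f_i(x):=\omega_i(\Phi_x)$ satisfy $\|\nabla f_i\|_1\le C(\sigma+\eta T)$. The median of $f_0$ is zero. The other three medians are ${\rm O}(\delta)$, so they are the coordinates of a frame $\Phi^0$ within $C\delta$ of $\Phi^*$. After a rotation, $\Phi^0$ is the coordinate frame. Put
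\[
\varphi(x):=\dist(\Phi_x,\Phi^0),\qquad\tilde\varphi:=\min\{\varphi,\eta\}.
\]
Then $\tilde\varphi\le C\sum_{i=0}^3|f_i-\bar f_i|$, and \eqref{trace} gives
\begin{equation}\label{orientation}
\|\tilde\varphi\|_{3/2}+\sum_{x\in X}d(x)\tilde\varphi(x)+\|\nabla\tilde\varphi\|_1\le C(\sigma+\eta T)\le C\kappa.
\end{equation}

\subsection*{Step 3.} We now find $\lambda\in[\eta_0,\eta]$ such that the set $A:=\{\varphi>\lambda\}$ of misoriented atoms satisfies
\begin{equation}\label{misoriented}
(\#A)^{2/3}+D(A)+\cut(A)\le C\kappa.
\end{equation}
For every such $\lambda$ we have $\#A\le\delta n$. Set $G:=X\setminus A$. A bond $xy$ with $x\in G$ and $y\in A$ is a {\it cut bond}, and it is {\it sharp} if $\varphi(y)\ge Q\lambda$.

Take $\log\lambda$ uniformly distributed in $[\log\eta_0,\log\eta]$. A thin bond is a cut bond that is not sharp with probability at most $\eta$, by the choice of $\eta_0$. A thick bond $xy$ is a cut bond with probability at most $\dist(\Phi_x,\Phi_y)/\eta_0$. We can therefore fix $\lambda$ so that all but $C\kappa$ cut bonds are sharp.

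Every bond vector at an atom of $G$ is within $2\lambda$ of $\Phi^0$. Let $xy$ be a sharp bond. By \eqref{two}, since $Q$ is large,
\begin{equation}\label{oblique}
\dist(u,\Phi^0)\ge cQ\lambda\qquad\text{for each side $u$ of $xy$ at $y$.}
\end{equation}
So the only other possible cut bond at $y$ is opposite to $xy$. If a side $u$ carries a bond $yw$, then $w\in A$ by \eqref{oblique}. Moreover, every cut bond at $w$ is nearly parallel to $xy$. Indeed, by \eqref{oblique} it is nearly perpendicular to $u$, as is $xy$, and if the two were close to different coordinate axes then $u$ would be within $C\lambda$ of $\Phi^0$.

Let $A'$ be the set of atoms $x\in G$ that have a sharp bond whose four sides at $x$ are free. Such an atom has at most two bonds, and at most one within $G$. Consider a sharp bond $xy$ with $x\notin A'$, and let $xx'$ be a bond on one of its sides at $x$. We make two observations.
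\begin{itemize}
\item[1.] The side at $y$ closest to $x'-x$ is free. Otherwise, by Lemma \ref{local}(i), it would be within $C\sqrt\eps$ of $x'-x$, against \eqref{oblique}.
\item[2.] If a side $u$ at $y$ carries a bond $yw$, and $v$ is a side of $yw$ at $w$ closest to $x-y$, then $v$ is free. Otherwise $v$ carries a bond $wz$, and Lemma \ref{local}(i) for the path $x,y,w,z$ gives $z-x=u+{\rm O}(\sqrt\eps)$. Thus $z$ is a neighbor of $x$, and either $z=x'$ or $\angle zxx'$ is within $\eps$ of $\pi/2$ or $\pi$. As $u$ is also nearly perpendicular to $xy$, it lies within $C\sqrt\eps$ of $\Phi_x$, against \eqref{oblique}.
\end{itemize}
For each of its four sides $u$ at $y$, let the bond $xy$ give a charge $1/2$ to $(y,u)$ if $u$ is free, and a charge $1/4$ to $(w,v)$ otherwise. It gives away at least $5/4$ in total, all of it to free directions at atoms of $A$.

A free direction $(w,v)$ receives at most two charges $1/2$, which come from sharp bonds at $w$ nearly perpendicular to $v$. It receives at most four charges $1/4$, one for each bond $wy$ nearly perpendicular to $v$, because two sharp bonds at $y$ point in opposite directions. It cannot receive both kinds. Indeed, if it gets $1/4$ from $xy$, then all cut bonds at $w$ are nearly parallel to $xy$, while $v$ and $x-y$ form an angle of at most $\pi/4+{\rm O}(\eps)$. Each free direction thus receives at most $1$, and
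\begin{equation}\label{charge}
\cut(A)\le\tfrac45D(A)+2\#A'+C\kappa.
\end{equation}

We have $L(X)-L(G)=\frac12(D(A)-\cut(A))$, and deleting an atom with at most one bond lowers $L$ by at least $2$. With $\Lambda:=D(A)+\#A'+\kappa$, it follows from \eqref{charge} that
\[
F(X)-F(G\setminus A')\ge L(X)-L(G\setminus A')\ge\tfrac1{10}\Lambda-C\kappa.
\]
The number $m:=\#(A\cup A')$ satisfies $m\le7\delta n$ and, by \eqref{expansion} and \eqref{charge}, $m^{2/3}\le C\Lambda$. Hence \eqref{removal} and \eqref{increments} give
\[
\tfrac1{10}\Lambda-C\kappa\le C\Lambda^{3/4}+C\delta^{1/3}\Lambda.
\]
Since $\kappa\ge1$, we get $\Lambda\le C\kappa$, and \eqref{misoriented} follows.

\subsection*{Step 4.} Here we round $G$ to a lattice set $Y$. Put $\alpha(x):=\tilde\varphi(x)+\sigma(x)+\mathbf 1_A(x)$. Every bond vector at $x$ is within $C\alpha(x)$ of $\Phi^0$. Let $S_j$ be the set of atoms of $G$ that are joined, by at most $j$ bonds of $G$, to an atom having fewer than six bonds within $G$. By \eqref{orientation} and \eqref{misoriented}, both $\sum_{S_0}\alpha$ and $\|\nabla\alpha\|_1$ are at most $C\kappa$, and so
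\begin{equation}\label{alpha}
\|\alpha\|_{3/2}+\sum_{x\in S_{12}}\alpha(x)\le C\kappa.
\end{equation}

For $j=1,2,3$, the function $x\mapsto\exp(2\pi ix_j)$ changes by at most $C\alpha(x)$ along a bond at $x$. By \eqref{sobolev}, it is within $C\kappa$ of a constant in the norm $\|\cdot\|_3$, and we may take this constant of modulus one. After a translation, $\zeta(x):=\dist(x,\Zz^3)$ therefore satisfies
\begin{equation}\label{phase}
\|\zeta\|_3\le C\|\alpha\|_{3/2}\le C\kappa.
\end{equation}
Let $H:=\{\zeta>1/100\}$ and $V:=\kappa\min\{\kappa,n^{1/3}\}$. Then $\#H\le C\min\{\kappa^3,n\}$, and
\begin{equation}\label{volume}
\sum_{x\in H}\alpha(x)+\#A+\#\{x\in S_0:\zeta(x)>1/50\}\le CV.
\end{equation}
The first term is bounded by H\"older's inequality and the second by \eqref{misoriented}. For the third, note that an atom of $S_0$ has a free direction or lies on one of the at most $C\kappa$ cut bonds. If $\#H\le n/2$, we apply \eqref{trace} to $(\zeta-1/100)_+$, whose differences sum to at most $C\sum_H\alpha$. If $\#H>n/2$, then $V\ge cn^{2/3}\ge cD(X)$.

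For $t\in[-1/4,1/4]^3$, let $k(x)$ be the lattice point nearest to $x+t$. For a bond $xy$ of $G$, the vector $y-x$ is within $2\eta$ of some $e\in\Phi^0$, which we call its {\it nominal vector}. We say that the bond {\it slips} if $k(y)\ne k(x)+e$. For uniformly random $t$ this has probability at most $C\alpha(x)$, and it is impossible if $x\notin H$. By \eqref{alpha} and \eqref{volume}, we can fix $t$ so that
\begin{equation}\label{slips}
\text{at most $CV$ bonds slip, and at most $C\kappa$ of them meet $S_{12}$.}
\end{equation}
To prevent slips in the bulk from creating holes, we define
\[
Y:=k(G)\cup\{p\in\Zz^3:|p-x-t|_\infty\le2/3\ \text{ for some }x\in G\setminus S_4\}.
\]
If $x\in G\setminus S_j$ and $z\in\Zz^3$ with $|z|_1\le j$, we can {\it walk along $z$} from $x$, that is, follow $|z|_1$ bonds of $G$ whose nominal vectors add up to $z$. The walk ends within $2j\eta$ of $x+z$.

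We first estimate $\#Y$. Each fiber of $k$ contains at most one atom with $\zeta<1/4$. So let $x,x'\in G$ be distinct, with $k(x)=k(x')$ and $\zeta(x)\ge1/4$. If $x\in S_3$, then $x$ is within three bonds of an atom of $S_0$ with $\zeta>1/50$. Otherwise, let $z$ be the lattice point nearest to $x'-x$, so that $1\le|z|_1\le3$. The walk along $z$ ends within $\sqrt3/2+6\eta<1-\eps$ of $x'$, hence at $x'$, and one of its bonds must slip. By \eqref{volume} and \eqref{slips} there are at most $CV$ such atoms $x$. Thus $\#Y\ge n-CV$, and \eqref{increments} gives
\begin{equation}\label{cardinality}
s_{\#Y}\ge s_n-C(\sqrt V+Vn^{-1/3})\ge s_n-C\kappa.
\end{equation}

We next estimate $L(Y)$. Let $p\in Y$ and $e\in\Phi^0$ with $p+e\notin Y$. Choose $x\in G$ such that either $p=k(x)$, or $x\notin S_4$ and $|p-x-t|_\infty\le2/3$. Then $z:=p+e-k(x)$ satisfies $|z|_1\le4$. If $x\notin S_8$, the walk along $z$ would end at an atom $x'\notin S_4$ with $|p+e-x'-t|_\infty\le1/2+8\eta$, so that $p+e\in Y$. Hence $x\in S_8$.

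By \eqref{slips}, apart from at most $C\kappa$ pairs $(p,e)$, no bond slips within four steps of $x$. A walk along $z$ would then end at an atom $x'$ with $k(x')=p+e$, so no such walk exists. This means that $x\in S_4$, $p=k(x)$, and $x$ has no bond in $G$ with nominal vector $e$. There are $2L(G)$ pairs $(x,e)\in G\times\Phi^0$ with the last property. Call such a pair {\it covered} if $k(x)+e\in Y$, and let $U$ be the number of covered pairs. We have shown that
\[
2L(Y)+U\le2L(G)+C\kappa\le2L(X)+C\kappa,
\]
where the second inequality uses \eqref{misoriented}. Together with \eqref{low} and \eqref{cardinality}, this yields
\begin{equation}\label{slack}
\big(L(Y)-s_{\#Y}\big)+\frac U2+\frac\sigma{2\eps}\le C\kappa,
\end{equation}
in which all three terms on the left are nonnegative.

\subsection*{Step 5.} We use \eqref{slack} to show that
\begin{equation}\label{bounded}
T\le C\qquad\text{and}\qquad\sigma\le C\eps.
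\end{equation}
By Lemma \ref{local}(iii), the endpoints of a thin bond are not deep. A thin bond that meets $A$ is thus within three bonds of a cut bond or of an atom of $A$ with a free direction. There are at most $C\kappa$ of these, by \eqref{misoriented}. All other thin bonds $xy$ have $x\in S_3$. Among them we discard those within three bonds of a slipping bond or of a covered pair. By \eqref{slips} and \eqref{slack}, these too are at most $C\kappa$.

For a remaining thin bond $xy$, every path in $Y$ of at most three bonds starting at $k(x)$ lifts to a path in $G$ starting at $x$. If two such paths have the same endpoint, their lifts end within $12\eta$ of each other, hence at the same atom. A cube of $Y$ containing $k(x)k(y)$ would therefore lift to a cube containing $xy$. So $k(x)k(y)$ is thin in $Y$. The fibers of $k$ have bounded size, and \eqref{thinlattice} and \eqref{slack} give $T\le CT(Y)+C\kappa\le C\kappa$. Altogether,
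\[
T+\sigma/\eps\le C(1+\sigma/\eta_0+\eta T).
\]
Since $\eta$ and $\eps/\eta_0$ are small, \eqref{bounded} follows.

\subsection*{Step 6.} It remains to show that every atom is exactly on the lattice. Consider the graph on $X$ formed by the thick bonds. By \eqref{expansion} and \eqref{bounded}, a union of its components with at most $n/2$ atoms has at most $C$ atoms. As $n$ is large, one component $X^*$ contains all but $C$ atoms.

A nonempty proper subset of $X^*$ is left by at least one thick bond and by at most $T\le C$ thin bonds. Hence \eqref{expansion}, \eqref{trace}, and \eqref{sobolev} hold on $X^*$ with thick bonds only. We repeat Step 2 and the proof of \eqref{phase} on $X^*$, now with $T$ replaced by $0$ and $A$ by the empty set. (All frames on $X^*$ are within $C\sigma$ of each other, by Lemma \ref{local}(ii).) After an isometry we obtain
\begin{equation}\label{aligned}
\varphi(x)+\zeta(x)\le C\sigma
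\end{equation}
for all $x\in X^*$.

Suppose that \eqref{aligned} holds on a set $Z\supset X^*$. Only boundedly many atoms lie outside $Z$, so every stratum meeting $Z$ follows an axis-parallel lattice line. That is, its atoms are within $C\sigma$ of consecutive lattice points on the line, and its axes are within $C\sigma$ of the direction of the line. If two axes of an atom belong to such strata, then by \eqref{two} the atom satisfies \eqref{aligned} with a larger constant, and we add it to $Z$. Starting from $Z=X^*$, this procedure stops after at most $C$ steps.

Let $m:=\#(X\setminus Z)\le C$ for the final set $Z$. Call a stratum {\it outer} if it misses $Z$, and let $q$ be the number of outer strata. They have bounded length, so they are straight up to ${\rm O}(\eps)$. Each atom of $X\setminus Z$ lies on at least two of them, and they cross at nearly right angles. Consequently, two outer strata share at most one atom, and three of them cannot meet pairwise in three distinct atoms.

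Regard each atom of $X\setminus Z$ as an edge between two of its outer strata. This gives a simple triangle-free graph with $q$ vertices and $m$ edges, so $m\le q^2/4$ by Mantel's theorem. The strata meeting $Z$ are at least as many as the lattice lines meeting the $n-m$ lattice points close to $Z$. No stratum is a cycle, and by \eqref{increments}
\[
L(X)\ge s_{n-m}+q\ge s_{n-m}+\lceil2\sqrt m\rceil\ge s_n.
\]
Comparing with \eqref{low}, we find that $\sigma=0$ and $q=\lceil2\sqrt m\rceil$.

Suppose that all three strata of some atom $x$ were outer. Any other outer stratum has at most one atom on their union, so they contain at most $q-3$ atoms besides $x$. By Mantel's theorem, $X\setminus Z$ has at most $(q-3)^2/4$ further atoms. Thus
\[
m\le1+(q-3)+(q-3)^2/4=(q-1)^2/4,
\]
which contradicts $q=\lceil2\sqrt m\rceil$. So every atom lies on a stratum meeting $Z$. Since $\sigma=0$, this means that $X\subset\Zz^3$.
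\end{proof}

\section{Small systems: Proof of Theorem \ref{main2}}\label{sec:small}

We first treat the limit of infinite stiffness. Call a configuration {\it exact} if it is $0$-regular and all dihedral angles in $E_{\rm tor}$ belong to $\{0,\pi/2,\pi\}$. Its bonds are the pairs at distance one.

\begin{lemma}\label{exact}
An exact configuration $X$ with $n$ atoms satisfies $L(X)\ge s_n$, with equality only if $X$ is an isometric copy of a subset of $\Zz^3$.
\end{lemma}

\begin{proof}
Combining the layers of two minimizers in \eqref{stack} gives
\begin{equation}\label{merge}
s_{a+b}\le s_a+s_b-\min\{a,b,2\},
\end{equation}
because a minimizer with at least two points can be turned so as to have a horizontal bond. We also have
\begin{equation}\label{append}
s_{a+j}\le s_a+j+1\qquad\text{for }a\ge3,\ j\ge0.
\end{equation}
Indeed, there is an increasing sequence of EIP$_a$ minimizers, $a=1,2,\dots$ \cite{AB,Bollobas}, and its fourth member is a unit square. For $a\ge4$ we may thus append in \eqref{stack} layers of four points, at cost $4$ each, and one layer of $i\le3$ points, at cost at most $i+1$. The case $a=3$ follows since $s_4=8=s_3+1$.

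By \eqref{merge}, we may assume that the bond graph of $X$ is connected. Let $J$ be the set of atoms with exactly two bonds, these being opposite. Let $X_1,\dots,X_k$ be the components of $X\setminus J$, with sizes $m_1\ge\dots\ge m_k$. An atom outside $J$ has either at most one bond, or two perpendicular bonds and hence a unique frame. By the condition on dihedral angles, bonded atoms of the second kind have the same frame. So each $X_i$, together with all straight paths of bonds issuing from it, lies in a copy of $\Zz^3$.

If $k=1$, or if $k=2$ and $m_2=1$, then $X_1$ and these paths cover $X$, and we are done. In all other cases $a:=\sum_im_i\ge3$, and \eqref{merge} gives $\sum_is_{m_i}\ge s_a+2$. At most $2\#J$ bonds meet $J$, so by \eqref{append}
\[
L(X)\ge\sum_iL(X_i)+\#J\ge s_a+2+\#J>s_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We have $E_{\rm tor}\ge E$, with equality on copies of lattice sets. So Theorem \ref{main1} covers all $n\ge n_0$. Since $n_0$ does not depend on $K$, it is enough to find a threshold for $K$ for each fixed $n<n_0$.

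Suppose that there is none. Then there are potentials with stiffness $K_j\to\infty$ and configurations $X_j$ with $n$ atoms, none of them a copy of a lattice set, such that
\begin{equation}\label{last}
E_{\rm tor}(X_j)\le s_n-3n.
\end{equation}
All terms of these energies are bounded uniformly in $j$. Translate the components of the neighbor graph of $X_j$ so that they stay apart and in a bounded set, and pass to a convergent subsequence. By \eqref{v2}, \eqref{v3}, and \eqref{v4}, the limit is an exact configuration with $n$ atoms.

Only pairs of atoms of $X_j$ at distance less than $1+1/K_j$ can have negative energy. Such pairs converge to bonds of the limit, so for large $j$ there are at most $3n-s_n$ of them, by Lemma \ref{exact}. Now \eqref{last} forces their number to be exactly $3n-s_n$, each of them to have energy $-1$, and all other terms to vanish. Hence $X_j$ is itself exact, with $L(X_j)=s_n$. By Lemma \ref{exact} it is a copy of a subset of $\Zz^3$, a contradiction.
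\end{proof}

\end{document}
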